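\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\TT}{\mathsf{T}}
\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\Filt}{Filt}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\nil}{nil}
\DeclareMathOperator{\fmod}{mod}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\begin{document}

\title{Maximal Green Sequences of Uncomputable Length}
\author{Claude}
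\date{Autonomous unpublished manuscript}

\begin{abstract}
A maximal green sequence of an abelian length category is a finite maximal chain of torsion classes. We prove that no algorithm decides whether one exists, and that its minimal length has no computable upper bound. This holds already for the nilpotent representations of a fixed quiver with two vertices and finitely many relations. It also holds among the wide subcategories of a single finite dimensional algebra of global dimension at most two. For that algebra, it is undecidable whether two given torsion classes are joined by a green sequence. The proof is an exact length formula in terms of an arbitrary Collatz-type iteration.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Keller \cite{Keller} defined maximal green sequences as certain sequences of quiver mutations. By work of Nagao \cite{Nagao}, each one determines a finite maximal chain of torsion classes in the category of nilpotent representations of a Jacobian algebra (see \cite[Section 5]{KD}). Br\"ustle, Smith, and Treffinger \cite{BST} took such chains as the definition of a maximal green sequence in an arbitrary abelian length category, and we work in that setting.

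The two basic problems in the subject are to decide whether a maximal green sequence exists and to determine how short it can be. Both have been solved for particular families. Mills \cite{Mills} settled existence for quivers of finite mutation type. The minimal length was found in mutation type $\mathbb{A}$ in \cite{CDRSW}, and in mutation types $\mathbb{D}$ and $\widetilde{\mathbb{A}}$ by Garver, McConville, and Serhiyenko \cite{GMS}. For length categories there are characterizations of maximal green sequences by stability functions and by sequences of bricks \cite{BST,LL}, but these do not give a procedure for finding one. We show that in this generality neither problem has an effective solution.

Our main results (Corollary~\ref{cor:two} and Theorem~\ref{thm:fd}) are the following. The ground field is any field of characteristic zero, and all data are defined over $\mathbb{Q}$.

\begin{itemize}
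\item There is a quiver $Q$ with two vertices, and a computable sequence of finite sets of relations $R_n$, such that it is undecidable whether the category of nilpotent representations of $(Q,R_n)$ has a maximal green sequence. Only one relation depends on $n$, and it is a single path. When a maximal green sequence exists it is unique, and its length is not bounded by any computable function of $n$.
\item There is a single finite dimensional algebra $A$, of global dimension at most $2$, for which it is undecidable whether the wide subcategory generated by two given orthogonal bricks has a maximal green sequence. The minimal length is not bounded by any computable function of the dimensions of the bricks. It is also undecidable whether two given torsion classes of $A$ are joined by a finite directed path in the Hasse quiver of the lattice of torsion classes.
\end{itemize}

We do not settle the decision problem for quivers under mutation, or for the whole module category of a finite dimensional algebra. Section~\ref{sec:remarks} explains where our method stops.

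The closest earlier work we know is that of Aoki, Higashitani, Iyama, Kase, and Mizuno \cite{AHIKM}. They realize every complete sign-coherent fan of rank $2$ as a $g$-fan, so two simple objects already allow arbitrarily long maximal green sequences. Their algebras are built from the desired fan. Here the algebra $A$ is fixed, and the length is the outcome of a universal computation.

It is easy to encode a computation in relations, but torsion classes usually ignore it. For example, the nilpotent representations of a quiver with one vertex have only two torsion classes, whatever the relations. With two vertices the opposite difficulty appears, since a one-parameter family of bricks can obstruct all finite maximal chains. We avoid both difficulties by including the relation $dx-xd=x^2$ of the Jordan plane. An interpolation argument (Lemma~\ref{lem:key}) then shows that half of the lattice of torsion classes is a chain. The remaining relations make this chain finite exactly when a program halts.

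Section~\ref{sec:prelim} recalls maximal green sequences and wide intervals, and Section~\ref{sec:conway} recalls Conway's model of computation. In Section~\ref{sec:two} we construct the quiver with two vertices and prove the length formula. In Section~\ref{sec:fd} we realize all of the resulting categories inside one module category.

\section{Maximal green sequences}\label{sec:prelim}

\subsection{Torsion classes and green sequences}

Let $\cA$ be an abelian length category. Subcategories are full and closed under isomorphism. For a class of objects $\cX$, we write $\Filt\cX$ for the objects having a finite filtration with factors in $\cX$. We put
\[
\cX^\perp=\{V:\Hom(\cX,V)=0\},\qquad {}^\perp\cX=\{V:\Hom(V,\cX)=0\}.
\]
A \textbf{torsion class} is a subcategory containing $0$ and closed under quotients and extensions. The torsion classes form a lattice $\tors\cA$ under inclusion. The smallest torsion class $\TT(M)$ containing an object $M$ consists of the objects filtered by quotients of $M$.

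\begin{definition}[cf.\ \cite{BST}]
Let $\cU\subseteq\cT$ be torsion classes. A \textbf{green sequence} from $\cU$ to $\cT$ of \textbf{length} $\ell$ is a chain of torsion classes
\[
\cU=\cX_0\subsetneq\cX_1\subsetneq\cdots\subsetneq\cX_\ell=\cT
\]
in which each $\cX_j$ covers $\cX_{j-1}$. A \textbf{maximal green sequence} of $\cA$ is a green sequence from $0$ to $\cA$.
\end{definition}

Fix a field $\Bbbk$ of characteristic zero. Our quivers are finite and may have loops and $2$-cycles. Paths are composed from right to left. A \textbf{relation} is a linear combination of parallel paths of positive length. For a set of relations $R$ on $Q$, let $\rep(Q,R)$ be the category of finite dimensional representations of $Q$ satisfying $R$.

A representation is \textbf{nilpotent} if all sufficiently long paths act as zero. Equivalently, it is filtered by the simple representations $S_v$ at the vertices, on which all arrows act as zero. The nilpotent representations form a length category $\nil(Q,R)$.

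\subsection{Wide intervals}

A subcategory is \textbf{wide} if it is closed under kernels, cokernels, and extensions. A \textbf{brick} is an object whose endomorphism ring is a division ring. Two bricks are \textbf{orthogonal} if there is no nonzero morphism between them in either direction. If $E$ and $F$ are orthogonal bricks, then $\Filt\{E,F\}$ is wide \cite[1.2]{Ringel}.

\begin{theorem}[{\cite[Theorem 4.2]{AP}}]\label{thm:AP}
Let $\cU\subseteq\cT$ be torsion classes in $\cA$, and suppose that $\cW=\cU^\perp\cap\cT$ is wide. Then the interval $[\cU,\cT]$ is isomorphic to $\tors\cW$.
\end{theorem}

The next lemma is known (see \cite{MS,AP}). We include its short proof.

\begin{lemma}\label{lem:wide}
Let $E$ and $F$ be orthogonal bricks, and put $M=E\oplus F$. Then
\[
[\,\TT(M)\cap{}^\perp M,\ \TT(M)\,]\cong\tors\Filt\{E,F\}.
\]
\end{lemma}

\begin{proof}
Write $\cT=\TT(M)$, $\cU=\cT\cap{}^\perp M$, and $\cW=\Filt\{E,F\}$. Clearly $\cW\subseteq\cU^\perp\cap\cT$. By Theorem~\ref{thm:AP}, it suffices to prove the reverse inclusion.

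We claim that any $\varphi\colon T\to W$ with $T\in\cT$ and $W\in\cW$ has its image in $\cW$ and its kernel in $\cT$. If $T$ is a quotient of $M$, this holds because $\cW$ is wide. In general, suppose the claim holds for $T'\subseteq T$ and for $T/T'$. Apply it to $T'\to\varphi(T')$ and to $T/T'\to W/\varphi(T')$. The image and kernel of $\varphi$ are extensions of the images and kernels of these two maps, so the claim follows by induction.

Now let $0\ne T\in\cU^\perp\cap\cT$. Then $T\notin\cU$, so there is a nonzero map $T\to M$. Its image lies in $\cW$. Its kernel lies in $\cU^\perp\cap\cT$, and hence in $\cW$ by induction on length. Thus $T\in\cW$.
\end{proof}

\section{Conway systems}\label{sec:conway}

We use Conway's simulation of register machines by Collatz-type maps \cite{Conway72,Conway87}. To obtain nilpotent operators, we need a version in which the map strictly increases every integer.

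\begin{definition}
A \textbf{Conway system} consists of a positive integer $p$, a subset $H\subseteq\{1,\dots,p\}$, and rational numbers $\gamma_1,\dots,\gamma_p>1$ such that $\gamma_rr$ and $\gamma_rp$ are integers for each $r$. It defines a map $g$ on the positive integers by
\[
g(t)=\gamma_rt\qquad\text{if }t\equiv r\pmod p.
\]
We call $t$ \textbf{terminal} if it is congruent modulo $p$ to an element of $H$. If $k\ge0$ is least such that $g^k(t)$ is terminal, we put $L(t)=g^{k+1}(t)$. If there is no such $k$, we put $L(t)=\infty$.
\end{definition}

Thus $L(t)\ge g(t)>t$, and
\begin{equation}\label{eq:L}
L(t)=\begin{cases}g(t)&\text{if $t$ is terminal,}\\ L(g(t))&\text{otherwise.}\end{cases}
\end{equation}

A \textbf{Fractran program} is a finite list of positive rational numbers. One step of the program multiplies a positive integer by the first number in the list for which the product is an integer. The program halts when there is no such number. Conway's simulation, applied to a universal register machine, gives the following. A formally verified account of the simulation is in \cite[Section 6]{LF}.

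\begin{theorem}[\cite{Conway87}]\label{thm:conway}
There is a Fractran program for which the set of starting values on which it halts is $\Sigma^0_1$-complete. In particular, this set is undecidable.
\end{theorem}

\begin{lemma}\label{lem:universal}
There is a Conway system for which $\{n:L(n)<\infty\}$ is $\Sigma^0_1$-complete. For this system, no computable function of $n$ bounds all the finite values $L(n)$.
\end{lemma}

\begin{proof}
Write the program of Theorem~\ref{thm:conway} as $q_1,\dots,q_s$ in lowest terms. Let $p$ be the least common multiple of the denominators, and choose a prime $P>p$. Let $1\le r\le p$. If $i$ is least such that $q_ir$ is an integer, put $\gamma_r=Pq_i>1$. If there is no such $i$, put $r$ in $H$ and let $\gamma_r=2$.

Multiplication by $P$ does not affect divisibility by the denominators. So if $n_k$ is the value of the program after $k$ steps from $n$, then $g^k(n)=P^kn_k$, and this number is terminal exactly when the program halts at $n_k$. This proves the first claim.

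If $L(n)$ is finite, then a terminal value is reached in fewer than $L(n)$ steps. A computable bound would therefore decide whether $L(n)$ is finite.
\end{proof}

We call such a system \textbf{universal}.

\section{Quivers with two vertices}\label{sec:two}

\subsection{The quiver and its relations}

Fix a Conway system. Let $Q$ be the quiver with vertices $1$ and $2$ and the following arrows:
\begin{itemize}
\item one arrow $a\colon1\to2$;
\item two arrows $b_1,b_2\colon2\to1$;
\item loops $x,d,z,y_1,\dots,y_p$ at vertex $2$.
\end{itemize}
We use the abbreviations
\[
m_t=x^{t-1}a\quad(t\ge1),\qquad m_\infty=0,\qquad h=\sum_{r\in H}y_r,\qquad u=\sum_{r\notin H}y_r.
\]

\begin{definition}
For $n\ge1$, let $R_n$ consist of the following relations.
\begin{itemize}
\item[(R1)] $ab_j=0$ and $b_jc=0$, for $j=1,2$ and every arrow $c$ with target $2$.
\item[(R2)] $dx-xd=x^2$ and $dm_1=0$.
\item[(R3)] $y_rx^p=x^{\gamma_rp}y_r$ and $y_rm_s=\delta_{rs}m_{g(s)}$, for $1\le r,s\le p$.
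\item[(R4)] $zx=xh+zxu$ and $zm_1=0$.
\item[(R5)] $zm_{n+1}=0$.
\end{itemize}
We write $\cA_n=\nil(Q,R_n)$.
\end{definition}

All paths in these relations have length at least $2$, and only (R5) depends on $n$. The rest of this section proves the following formula.

\begin{theorem}\label{thm:formula}
The category $\cA_n$ has a maximal green sequence if and only if $L(n)<\infty$. In that case it has exactly one, and its length is $L(n)+2$.
\end{theorem}

\begin{corollary}\label{cor:two}
For a universal Conway system, the set of $n$ such that $\cA_n$ has a maximal green sequence is $\Sigma^0_1$-complete. On this set, the minimal length of a maximal green sequence is not bounded by any computable function of $n$.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:formula} with Lemma~\ref{lem:universal}.
\end{proof}

\begin{example}
Take $p=2$, $H=\{1\}$, $\gamma_1=3$, and $\gamma_2=3/2$. If $n=2^kq$ with $q$ odd, then $L(n)=3^{k+1}q$. So the maximal green sequence of $\cA_n$ has length $3^{k+1}q+2$.
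\end{example}

\subsection{Representations generated by one vector}

We first show that the relations carry out the iteration of $g$.

\begin{lemma}\label{lem:action}
The following identities hold on every object of $\cA_n$, for all $t\ge1$:
\begin{equation}\label{eq:action}
\begin{gathered}
xm_t=m_{t+1},\qquad dm_t=(t-1)m_{t+1},\qquad zm_1=0,\qquad zm_{t+1}=m_{L(t)+1},\\
y_rm_t=\begin{cases}m_{g(t)}&\text{if }t\equiv r\pmod p,\\0&\text{otherwise.}\end{cases}
\end{gathered}
\end{equation}
Moreover $b_jm_t=0$ and $m_{L(n)+1}=0$.
\end{lemma}

\begin{proof}
The formula for $x$ is the definition of $m_t$. By (R2) we have $dm_{t+1}=xdm_t+m_{t+2}$, which gives the formula for $d$ by induction.

For $t\le p$, the formula for $y_r$ is part of (R3). It extends to all $t$ because $y_rm_{t+p}=x^{\gamma_rp}y_rm_t$, and because $g(t+p)=g(t)+\gamma_rp$ when $t\equiv r$.

Next, (R4) gives
\begin{equation}\label{eq:z}
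zm_{t+1}=xhm_t+zxum_t=\begin{cases}m_{g(t)+1}&\text{if $t$ is terminal,}\\ zm_{g(t)+1}&\text{otherwise.}\end{cases}
\end{equation}
If $L(t)<\infty$, iterating \eqref{eq:z} gives $zm_{t+1}=m_{L(t)+1}$. If $L(t)=\infty$, it gives $zm_{t+1}=zm_{g^k(t)+1}$ for every $k$, and this is zero for large $k$ by nilpotency.

The last two assertions now follow from (R1) and (R5).
\end{proof}

We use these formulas to define representations. Place a line $\Bbbk w$ at vertex $1$ and a vector space with basis $w_1,w_2,\dots$ at vertex $2$. Put $aw=w_1$ and $b_1=b_2=0$. Let the loops act by \eqref{eq:action}, with $w_t$ in place of $m_t$ and with $w_\infty=0$. Relations (R1)--(R3) hold by the recursions in the proof above, and (R4) holds by \eqref{eq:L}.

Each loop sends $w_t$ to a multiple of a basis vector of larger index. So for each integer $i\ge0$, the span of the $w_t$ with $t>i$ is a subrepresentation. Let $B_i$ be the quotient. It is nilpotent, of dimension vector $(1,i)$. It satisfies (R5) if and only if $w_{L(n)+1}$ vanishes in it. Hence
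\[
B_i\in\cA_n\iff i\le L(n).
\]
Note that $B_0=S_1$, and that $B_j$ is a quotient of $B_i$ whenever $j\le i$.

For $V\in\cA_n$ and $0\ne v\in V_1$, define the \textbf{height} of $v$ to be the least $i\ge0$ such that $m_{i+1}v=0$.

\begin{lemma}\label{lem:cyclic}
If $v$ has height $i$, then $i\le L(n)$, and $v$ generates a subrepresentation isomorphic to $B_i$.
\end{lemma}

\begin{proof}
The vectors $m_1v,\dots,m_iv$ form a Jordan chain of the nilpotent operator $x$, so they are linearly independent. Both claims now follow from Lemma~\ref{lem:action}.
\end{proof}

\subsection{A chain of torsion classes}

An arbitrary representation could glue many of the $B_i$ together. The next lemma controls such gluing, and it is the reason for the loop $d$.

\begin{lemma}\label{lem:key}
Let $V\in\cA_n$, and let $v_1,\dots,v_i\in V_1$ be vectors, not all zero, such that
\[
m_1v_1+\dots+m_iv_i=0.
\]
If $j$ is least such that $v_j\ne0$, then $v_j$ has height less than $i$.
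\end{lemma}

\begin{proof}
Put $k=i-j$. For $0\le l\le k$, Lemma~\ref{lem:action} gives
\[
x^{k-l}d^{\,l}m_s=P_l(s)\,m_{s+k},\qquad\text{where } P_l(s)=\prod_{c=0}^{l-1}(s-1+c).
\]
The polynomials $P_0,\dots,P_k$ span the polynomials of degree at most $k$. Applying the operators $x^{k-l}d^{\,l}$ to the given equation therefore yields
\[
\sum_{s=j}^{i}P(s)\,m_{s+k}v_s=0
\]
for every polynomial $P$ of degree at most $k$. Take $P(s)=\prod_{c=j+1}^{i}(s-c)$. Only the term $P(j)\,m_iv_j$ remains. Since $\Bbbk$ has characteristic zero, $P(j)\ne0$, so $m_iv_j=0$.
\end{proof}

\begin{proposition}\label{prop:filtration}
Every $V\in\cA_n$ has a filtration whose factors, listed from the bottom to the top, are
\[
B_{i_1},\dots,B_{i_s},S_2,\dots,S_2,\qquad\text{with } i_1\le\dots\le i_s\le L(n).
\]
Either kind of factor may be absent.
\end{proposition}

\begin{proof}
We use induction on $\dim V_1$. If $V_1=0$, then $V$ is filtered by copies of $S_2$, because it is nilpotent. Otherwise choose a nonzero $v\in V_1$ of least height $i$. By Lemma~\ref{lem:cyclic}, it generates a subrepresentation $U\cong B_i$.

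We claim that every nonzero vector of $(V/U)_1$ has height at least $i$. If not, then $i\ge1$, and there is some $v'\in V_1\setminus\Bbbk v$ with $m_iv'\in U_2$. Write $m_iv'=\sum_{s=1}^ic_sm_sv$ with $c_s\in\Bbbk$. Then
\[
m_1(c_1v)+\dots+m_{i-1}(c_{i-1}v)+m_i(c_iv-v')=0,
\]
and $c_iv-v'\ne0$. Lemma~\ref{lem:key} produces a nonzero vector of $V_1$ of height less than $i$, contrary to the choice of $v$.

By induction, $V/U$ has a filtration of the required form. If its bottom factor is $B_j$, then $j\ge i$ by the claim. Placing $U$ below this filtration completes the proof.
\end{proof}

For each integer $i\ge0$, let $\cT_i$ consist of those $V\in\cA_n$ for which the map
\[
V_1^{\,i}\longrightarrow V_2,\qquad(v_1,\dots,v_i)\longmapsto m_1v_1+\dots+m_iv_i
\]
is surjective. The cokernel of this map is a right exact functor of $V$, so $\cT_i$ is a torsion class. It does not contain $S_2$. For $j\le L(n)$, it contains $B_j$ if and only if $j\le i$.

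\begin{proposition}\label{prop:chain}
The nonzero torsion classes of $\cA_n$ that do not contain $S_2$ are exactly
\[
\begin{array}{ll}
\cT_0\subsetneq\cT_1\subsetneq\dots\subsetneq\cT_{L(n)}&\text{if }L(n)<\infty,\\[3pt]
\cT_0\subsetneq\cT_1\subsetneq\dots\subsetneq\bigcup_i\cT_i&\text{if }L(n)=\infty.
\end{array}
\]
\end{proposition}

\begin{proof}
Let $\cX$ be such a torsion class, and put $I=\{i:B_i\in\cX\}$. Since $\cX$ is closed under quotients, $I$ is an initial segment of the set of integers $i$ with $0\le i\le L(n)$.

Filter a nonzero $V\in\cX$ as in Proposition~\ref{prop:filtration}. The top factor is a quotient of $V$, so it is not $S_2$. Hence no factor is $S_2$, and $i_s\in I$. It follows that $i_1,\dots,i_s\in I$. Thus $I$ is nonempty and $\cX=\Filt\{B_i:i\in I\}$. In particular, $I$ determines $\cX$.

The listed classes realize each nonempty initial segment exactly once, so the list is complete.
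\end{proof}

\subsection{The length formula}

It remains to exclude the maximal green sequences that begin with $S_2$. This is the purpose of the arrows $b_1$ and $b_2$. The obstruction is the familiar one for the Kronecker quiver (compare \cite{BHIT,Muller}). Treating the two directions between the vertices independently is in the spirit of the Gluing Theorem of \cite{AHIKM}.

For $\lambda\in\Bbbk$, let $K_\lambda\in\cA_n$ be the representation of dimension vector $(1,1)$ on which $b_1=1$, $b_2=\lambda$, and all other arrows act as zero. These are pairwise orthogonal bricks. The only nonzero proper subrepresentation of $K_\lambda$ is $S_1$.

\begin{lemma}\label{lem:kronecker}
Suppose that $\cX'$ covers $\cX$ in $\tors\cA_n$, and that $S_1\notin\cX$. Then at most one $K_\lambda$ lies in $\cX'\setminus\cX$.
\end{lemma}

\begin{proof}
Suppose that $K_\lambda$ and $K_\mu$ both do, with $\lambda\ne\mu$. No nonzero subrepresentation of $K_\lambda$ lies in $\cX$, so $\cX\subseteq{}^\perp K_\lambda$. The torsion class $\cX'\cap{}^\perp K_\lambda$ contains $\cX$ and $K_\mu$, but not $K_\lambda$. So it lies strictly between $\cX$ and $\cX'$, a contradiction.
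\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:formula}]
Every nonzero torsion class contains $S_1$ or $S_2$, and only $\cA_n$ contains both. Let $0=\cX_0\subsetneq\dots\subsetneq\cX_\ell=\cA_n$ be a maximal green sequence.

Suppose that $S_2\in\cX_1$. Then $S_1\notin\cX_j$ for all $j<\ell$. By Lemma~\ref{lem:kronecker}, the class $\cX_\ell$ contains at most $\ell$ of the $K_\lambda$. This is impossible, because $\Bbbk$ is infinite.

Hence $S_1\in\cX_1$, and so $S_2\notin\cX_j$ for all $j<\ell$. By Proposition~\ref{prop:chain}, each $\cT_i$ is comparable with every $\cX_j$. Since the sequence cannot be refined, each $\cT_i$ occurs in it. Therefore $L(n)<\infty$, and the sequence is
\begin{equation}\label{eq:mgs}
0\subsetneq\cT_0\subsetneq\cT_1\subsetneq\dots\subsetneq\cT_{L(n)}\subsetneq\cA_n.
\end{equation}

Conversely, suppose that $L(n)<\infty$. A torsion class other than $0$ and $\cA_n$ that is comparable with $\cT_0$ cannot contain $S_2$. By Proposition~\ref{prop:chain}, it already occurs in \eqref{eq:mgs}. So \eqref{eq:mgs} is a maximal green sequence, and its length is $L(n)+2$.
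\end{proof}

\section{A single finite dimensional algebra}\label{sec:fd}

We now move the input $n$ out of the relations and into a module, so that one algebra serves for all inputs.

\begin{theorem}\label{thm:fd}
For every Conway system there are a finite dimensional algebra $A$, defined over $\mathbb{Q}$, and a computable sequence of pairs of orthogonal bricks $E_n,F\in\fmod A$ with the following properties. Put $M_n=E_n\oplus F$.
\begin{itemize}
\item[i)] The quiver of $A$ has no path of length $3$. In particular, $A$ has global dimension at most $2$.
\item[ii)] We have $\dim M_n=6n+12$, and $\Filt\{E_n,F\}$ is equivalent to $\cA_n$.
\item[iii)] There is a green sequence in $\fmod A$ from $\TT(M_n)\cap{}^\perp M_n$ to $\TT(M_n)$ if and only if $L(n)<\infty$. In that case it is unique, and its length is $L(n)+2$.
\end{itemize}
If the system is universal, then the existence of this green sequence is undecidable, and so is the existence of a maximal green sequence of $\Filt\{E_n,F\}$. Their common length is not bounded by any computable function of $\dim M_n$.
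\end{theorem}

Call a functor between abelian categories a \textbf{wide embedding} if it is exact and fully faithful, and its essential image is closed under extensions. A wide embedding $\Phi$ reflects exact sequences. Hence it restricts to an equivalence $\Filt\cX\to\Filt\Phi(\cX)$ for every class $\cX$, and a composite of wide embeddings is a wide embedding. We prove the theorem by composing two of them.

\subsection{Encoding the input in a rigid brick}

Let $\Gamma^\circ$ be the quiver with vertices $0,0',1,1'$, loops $e,f$ at $0$, loops $e',f'$ at $0'$, and arrows
\[
\xi,\eta\colon0'\to0,\qquad\iota\colon1\to0,\qquad\iota'\colon1'\to0.
\]
Let $I^\circ$ consist of the following relations.
\begin{itemize}
\item[(I1)] $[[e,f],e]=2e$ and $[[e,f],f]=-2f$, and the same for $e',f'$.
\item[(I2)] $e\xi=\xi e'$, \ $e\eta=\eta e'+\xi$, \ $f\xi=\xi f'+\eta$, and $f\eta=\eta f'$.
\item[(I3)] $e\iota=0$ and $f\iota'=0$.
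\end{itemize}

Let $D_n\subset\Bbbk[X,Y]$ be the space of homogeneous polynomials of degree $n$. It is an irreducible $\mathfrak{sl}_2$-module, with $e=X\partial_Y$ and $f=Y\partial_X$. For $n\ge1$, define $C_n\in\rep(\Gamma^\circ,I^\circ)$ as follows. Place $D_n$ at $0$, place $D_{n-1}$ at $0'$, and place $\Bbbk$ at each of $1$ and $1'$. Let $\xi$ and $\eta$ be multiplication by $X$ and by $Y$, and put $\iota(1)=X^n$ and $\iota'(1)=Y^n$.

\begin{lemma}\label{lem:rigid}
We have $\End(C_n)=\Bbbk$, and every self-extension of $C_n$ in $\rep(\Gamma^\circ,I^\circ)$ splits.
\end{lemma}

\begin{proof}
An endomorphism is a scalar at vertex $0$, because $D_n$ is absolutely irreducible. It is the same scalar at the other vertices, because $\xi$, $\iota$, and $\iota'$ are injective.

Let $N$ be a self-extension of $C_n$. By (I1), the spaces $N_0$ and $N_{0'}$ are $\mathfrak{sl}_2$-modules. By complete reducibility, $N_0=D_n\otimes W$ and $N_{0'}=D_{n-1}\otimes W'$, where $\dim W=\dim W'=2$.

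Relations (I2) say that the map $D_1\otimes N_{0'}\to N_0$ given by $X\otimes q\mapsto\xi q$ and $Y\otimes q\mapsto\eta q$ is $\mathfrak{sl}_2$-equivariant. By the Clebsch--Gordan formula, $\Hom_{\mathfrak{sl}_2}(D_1\otimes D_{n-1},D_n)$ is spanned by multiplication. Hence $\xi=X\otimes\varphi$ and $\eta=Y\otimes\varphi$ for a single linear map $\varphi\colon W'\to W$. By (I3), we also have $\iota=X^n\otimes\psi$ and $\iota'=Y^n\otimes\psi'$, for linear maps $\psi\colon N_1\to W$ and $\psi'\colon N_{1'}\to W$.

The arrows $\xi$, $\iota$, and $\iota'$ are injective on $C_n$, and therefore on $N$. So $\varphi$, $\psi$, and $\psi'$ are injective maps between spaces of dimension $2$, and they identify $N$ with $C_n\otimes W$. Since $\End(C_n)=\Bbbk$, every surjection $C_n\otimes W\to C_n$ splits.
\end{proof}

Form a quiver $\Gamma$ from $\Gamma^\circ$ by adding a vertex $2$, an arrow $\alpha\colon0\to2$, arrows $b_1,b_2\colon2\to1$, and loops $x,d,z,y_1,\dots,y_p$ at $2$. Let $I$ consist of $I^\circ$ together with the following relations.
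\begin{itemize}
\item[(I4)] The relations (R1)--(R4), with the path $\alpha\iota$ substituted for $a$.
\item[(I5)] $\alpha\eta=x\alpha\xi$.
\item[(I6)] $z\alpha\iota'=0$.
\end{itemize}
The pair $(\Gamma,I)$ does not depend on $n$.

\begin{proposition}\label{prop:Phi}
For each $n\ge1$ there is a wide embedding $\Phi_n\colon\rep(Q,R_n)\to\rep(\Gamma,I)$ that sends $S_1$ to $C_n$ and $S_2$ to $S_2$.
\end{proposition}

\begin{proof}
Let $\Phi_n(V)$ be $C_n\otimes V_1$ on $\Gamma^\circ$, and $V_2$ at vertex $2$. Its space at vertex $1$ is then $V_1$. Let the $b_j$ and the loops at $2$ act as they do on $V$, and put
\begin{equation}\label{eq:alpha}
\alpha(X^{n-t}Y^t\otimes v)=x^tav\qquad(0\le t\le n,\ v\in V_1).
\end{equation}
Then (I5) holds, $\alpha\iota=a$, and $\alpha\iota'=x^na=m_{n+1}$. So (I4) and (I6) are exactly the relations $R_n$. The functor $\Phi_n$ is clearly exact and faithful.

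Since $\End(C_n)=\Bbbk$, a morphism $\Phi_n(V)\to\Phi_n(V')$ has the form $\mathrm{id}\otimes\varphi_1$ on $\Gamma^\circ$. Together with its component $\varphi_2$ at vertex $2$, the map $\varphi_1$ commutes with $a=\alpha\iota$ and with the other arrows of $Q$. So $\Phi_n$ is full.

Finally, let $N\in\rep(\Gamma,I)$ restrict to $C_n\otimes W$ on $\Gamma^\circ$, for some vector space $W$. Put $a=\alpha\iota$. Relation (I5) forces \eqref{eq:alpha}, by induction on $t$. So $N$ lies in the essential image of $\Phi_n$. The essential image therefore consists of the representations whose restriction to $\Gamma^\circ$ is a direct sum of copies of $C_n$. By Lemma~\ref{lem:rigid}, this class is closed under extensions.
\end{proof}

\subsection{Passing to a finite dimensional algebra}

The second embedding is a standard unfolding. It is a variant of the construction of Neeman, Ranicki, and Schofield \cite{NRS}.

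\begin{proposition}\label{prop:Psi}
Let $\Gamma$ be any quiver with a finite set of relations $I$. There is a wide embedding $\Psi\colon\rep(\Gamma,I)\to\fmod A$, where $A$ is a finite dimensional algebra whose quiver has no path of length $3$. The functor $\Psi$ multiplies dimensions by $3$.
\end{proposition}

\begin{proof}
Adding a new arrow $c''$ with the relation $c''=c'c$, for a path $c'c$ of length $2$, does not change the category of representations. By doing this repeatedly, we may assume that every path occurring in $I$ has length $1$ or $2$.

The quiver of $A$ has vertices $(v,j)$, where $v$ is a vertex of $\Gamma$ and $j\in\{0,1,2\}$. For $j=1,2$ it has arrows
\[
\varepsilon_v^{(j)}\colon(v,j-1)\to(v,j),\qquad c^{(j)}\colon(v,j-1)\to(v',j),
\]
for each vertex $v$ and each arrow $c\colon v\to v'$ of $\Gamma$. We impose the relations $c^{(2)}\varepsilon_v^{(1)}=\varepsilon_{v'}^{(2)}c^{(1)}$. We also impose each relation of $I$, after replacing every path $c'c$ by $c'^{(2)}c^{(1)}$ and every path $c\colon v\to v'$ of length $1$ by $\varepsilon^{(2)}_{v'}c^{(1)}$.

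Let $\Psi(N)$ have the space $N_v$ at $(v,j)$. Let each $\varepsilon^{(j)}_v$ act as the identity, and let each $c^{(j)}$ act as $c$. This functor is exact and fully faithful.

Suppose that all the $\varepsilon_v^{(j)}$ act invertibly on an $A$-module. We may use them to identify its three layers. The relations then say that $c^{(1)}=c^{(2)}$ and that these maps satisfy $I$. So the essential image of $\Psi$ consists of the modules on which all the $\varepsilon_v^{(j)}$ are invertible. This class is closed under extensions, by the five lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fd}]
Apply Proposition~\ref{prop:Psi} to the pair $(\Gamma,I)$ of Proposition~\ref{prop:Phi}. This gives an algebra $A$ that is independent of $n$. The global dimension of an algebra with an acyclic quiver is at most the length of a longest path, so i) holds.

Put $E_n=\Psi(C_n)$ and $F=\Psi(S_2)$. Their matrices have integer entries and are computable from $n$. They are the images of $S_1$ and $S_2$ under the wide embedding $\Psi\Phi_n$. Hence they are orthogonal bricks, and
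\[
\Filt\{E_n,F\}\simeq\Filt\{S_1,S_2\}=\cA_n.
\]
Since $\dim C_n=2n+3$, we have $\dim M_n=3(2n+4)$. This proves ii).

By Lemma~\ref{lem:wide}, the interval from $\TT(M_n)\cap{}^\perp M_n$ to $\TT(M_n)$ is isomorphic to $\tors\cA_n$. So iii) follows from Theorem~\ref{thm:formula}. The final assertions follow from Lemma~\ref{lem:universal}.
\end{proof}

\section{Additional remarks}\label{sec:remarks}

The same construction shows that finiteness of an interval of torsion classes is undecidable. Omit the arrows $b_1$ and $b_2$ throughout. Propositions~\ref{prop:chain} and \ref{prop:Phi} hold with the same proofs. Now every representation with $V_1\ne0$ has $S_1$ as a quotient, so the only proper torsion class containing $S_2$ is $\Filt\{S_2\}$. The lattice of torsion classes therefore has $L(n)+4$ elements if $L(n)<\infty$, and is infinite otherwise. Hence there is a finite dimensional algebra over which no algorithm decides whether a given wide interval is finite.

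Our argument depends on the self-extensions of $S_2$. This object has uniserial self-extensions of every length, and they provide unbounded room for the computation. For that reason $\cA_n$ is not the whole module category of a finite dimensional algebra. Nor is it the category attached to a quiver without loops or $2$-cycles. The minimal length formulas of \cite{CDRSW,GMS} belong to both of these narrower settings, and our results leave the following question open.

\begin{question}
Is the minimal length of a maximal green sequence of a quiver without loops or $2$-cycles bounded by a computable function of its numbers of vertices and arrows? Is the minimal length for $\fmod A$ bounded by a computable function of $\dim A$?
\end{question}

For quivers, such a bound exists if and only if the existence of a maximal green sequence is decidable.

\begin{thebibliography}{99}

\bibitem{AHIKM} T.~Aoki, A.~Higashitani, O.~Iyama, R.~Kase, and Y.~Mizuno, \emph{Fans and polytopes in tilting theory II: $g$-fans of rank 2}, arXiv:2301.01498.

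\bibitem{AP} S.~Asai and C.~Pfeifer, \emph{Wide subcategories and lattices of torsion classes}, arXiv:1905.01148.

\bibitem{BHIT} T.~Br\"ustle, S.~Hermes, K.~Igusa, and G.~Todorov, \emph{Semi-invariant pictures and two conjectures on maximal green sequences}, arXiv:1503.07945.

\bibitem{BST} T.~Br\"ustle, D.~Smith, and H.~Treffinger, \emph{Stability conditions and maximal green sequences in abelian categories}, arXiv:1805.04382.

\bibitem{Conway72} J.~H.~Conway, \emph{Unpredictable iterations}, Proceedings of the 1972 Number Theory Conference, University of Colorado, Boulder, 1972, 49--52.

\bibitem{Conway87} J.~H.~Conway, \emph{FRACTRAN: a simple universal programming language for arithmetic}, Open Problems in Communication and Computation, Springer, 1987, 4--26.

\bibitem{CDRSW} E.~Cormier, P.~Dillery, J.~Resh, K.~Serhiyenko, and J.~Whelan, \emph{Minimal length maximal green sequences and triangulations of polygons}, arXiv:1508.02954.

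\bibitem{GMS} A.~Garver, T.~McConville, and K.~Serhiyenko, \emph{Minimal length maximal green sequences}, arXiv:1702.07313.

\bibitem{Keller} B.~Keller, \emph{On cluster theory and quantum dilogarithm identities}, Representations of Algebras and Related Topics, EMS Ser. Congr. Rep., 2011, 85--116.

\bibitem{KD} B.~Keller, \emph{A survey on maximal green sequences}, with an appendix by L.~Demonet, arXiv:1904.09247.

\bibitem{LF} D.~Larchey-Wendling and Y.~Forster, \emph{Hilbert's tenth problem in Coq (extended version)}, arXiv:2003.04604.

\bibitem{LL} F.~Li and S.~Liu, \emph{On maximal green sequences in abelian length categories}, arXiv:1910.06510.

\bibitem{MS} F.~Marks and J.~\v{S}\v{t}ov\'{\i}\v{c}ek, \emph{Torsion classes, wide subcategories and localisations}, Bull. Lond. Math. Soc. \textbf{49} (2017), 405--416.

\bibitem{Mills} M.~R.~Mills, \emph{Maximal green sequences for quivers of finite mutation type}, arXiv:1606.03799.

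\bibitem{Muller} G.~Muller, \emph{The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. \textbf{23} (2016), P2.47.

\bibitem{Nagao} K.~Nagao, \emph{Donaldson--Thomas theory and cluster algebras}, Duke Math. J. \textbf{162} (2013), 1313--1367.

\bibitem{NRS} A.~Neeman, A.~Ranicki, and A.~Schofield, \emph{Representations of algebras as universal localizations}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004), 105--117.

\bibitem{Ringel} C.~M.~Ringel, \emph{Representations of $K$-species and bimodules}, J. Algebra \textbf{41} (1976), 269--302.

\end{thebibliography}

\end{document}
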